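\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Fano type from a single prime]{Characterization of varieties of Fano type via reduction modulo a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a projective pair in characteristic zero is of Fano type as soon as it has one globally $F$-regular reduction at which the anticanonical volume jumps by less than an explicit bound. No finite generation is assumed, and the constant in the bound is optimal. If the volume does not jump, then neither do the Cartier anti-plurigenera.
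\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective variety and $B$ an effective $\Q$-divisor on it. The pair $(X,B)$ is of \emph{Fano type} if $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample for some $\Q$-divisor $\Delta\ge B$. In characteristic zero, almost all reductions of such a pair are globally $F$-regular \cite[Theorem 5.1]{SS}. The converse is a question of Schwede and Smith \cite[Question 7.1]{SS}. Gongyo, Okawa, Sannai and Takagi \cite[Theorem 1.2]{GOST} answered it for Mori dream spaces, and deduced their characterization of varieties of Fano type by Cox rings.

Their theorem requires a finitely generated Cox ring and almost all primes. In this paper we replace these two requirements by one numerical inequality at one prime.

To a pair $(X_0,B_0)$ in characteristic $p$ we attach its \emph{splitting volume} $s(X_0,B_0)$. It is the asymptotic rank of the pairing that the trace of Frobenius induces on sections of $-\frac{p^e-1}{2}(K_{X_0}+B_0)$ (Definition \ref{def-s}). It is positive exactly when the pair is globally $F$-regular.

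Let $V$ be a discrete valuation ring of mixed characteristic with perfect residue field. Let $\cX$ be a flat projective $V$-scheme whose closed fiber $X_0$ is normal and geometrically integral of dimension $n\ge1$, and let $X_\eta$ be its generic fiber. Let $B$ be an effective $\Q$-divisor on $\cX$ whose support does not contain $X_0$. We do not assume that $K_{\cX}+B$ is $\Q$-Cartier. Put
\[
\delta=\vol(-K_{X_0}-B_0)-\vol(-K_{X_\eta}-B_\eta)\ \ge 0 .
\]

\begin{thm}\label{main}
If $\delta<\frac12\, s(X_0,B_0)$, then $(X_\eta,B_\eta)$ is of Fano type. In particular, this holds if $(X_0,B_0)$ is globally $F$-regular and $\delta=0$.

The constant $\frac12$ cannot be replaced by a larger one, even for pairs on smooth surfaces.
\end{thm}

The same method turns asymptotic information about volumes into exact information about sections.

\begin{thm}\label{pluri}
Let $m\ge1$ be an integer such that $m(K_{\cX}+B)$ is Cartier. If $\bigl(1+(2m+1)^n\bigr)\delta<s(X_0,B_0)$, then
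\[
h^0\bigl(X_\eta,-m(K_{X_\eta}+B_\eta)\bigr)=h^0\bigl(X_0,-m(K_{X_0}+B_0)\bigr).
\]
In particular, this holds for all such $m$ if $(X_0,B_0)$ is globally $F$-regular and $\delta=0$.
\end{thm}

As an application of Theorem \ref{main}, we obtain the following characterization.

\begin{thm}[see Theorem \ref{char}]\label{char-intro}
A projective pair over an algebraically closed field of characteristic zero is of Fano type if and only if one of its reductions is globally $F$-regular and has the same anticanonical volume.
\end{thm}

On a Mori dream space the volume is preserved by almost all reductions, so this contains \cite[Theorem 1.2]{GOST}. The question of Schwede and Smith also has an affirmative answer for surfaces \cite{GT,HP,Ok} and for smooth threefolds with nef anticanonical divisor \cite{CKT}.

In arbitrary dimension, two results are closest to ours. Kim \cite{Kim} answered the question when the anticanonical volumes of the reductions are constant. Ajit and Apsley \cite{AA} answered it when the $F$-signatures of cones over the reductions are bounded away from zero, or equivalently when the Frobenius $\alpha$-invariants of \cite{Pa} are. Both hypotheses concern infinitely many primes. We recover both of these global statements from a criterion at one prime, which moreover allows the volume to jump (Theorem \ref{general}, Theorem \ref{char} and Remark \ref{rem-alpha}). Local criteria at one prime were proved under $\Q$-Gorenstein hypotheses by Ma--Schwede \cite{MS} and Sato--Takagi \cite{ST}, and we use the former.

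We do not settle the question of Schwede and Smith in general. Our results show that the anticanonical volume of a counterexample would have to jump at every globally $F$-regular prime, by at least half the splitting volume, while the jumps tend to zero (Corollary \ref{dichotomy}). We have not been able to exclude this.

We now outline the proof. A Frobenius splitting of $X_0$ is a pluri-anticanonical section, and the difficulty is that it need not extend to $\cX$. We look for splittings that are products of two sections. The sections that extend form subspaces whose codimensions are measured by $\delta$. If the rank of the trace pairing exceeds the sum of these codimensions, then some product of two extendable sections is a splitting. Requiring it to vanish along a fixed divisor costs only a term of lower order. Hence the construction of a log Fano boundary in \cite[Theorem 4.3]{SS} can be performed with extendable splittings alone. The resulting boundary lives on $\cX$, where \cite{MS} gives Theorem \ref{main}. A twisted form of the construction and the lifting theorem of \cite{BMP} give Theorem \ref{pluri}.

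\section{Preliminaries and lemmas}

Varieties are normal, projective and geometrically integral, of dimension $n\ge1$ over a perfect field. Divisors are Weil divisors.

\subsection{Volumes}
For a $\Q$-divisor $L$ on a variety $X$, let $H^0(X,L)$ be the space consisting of $0$ and the rational functions $f$ with $\dv f+L\ge0$. Put $\vol(L)=\limsup_m n!\,h^0(X,mL)/m^n$.

\begin{lem}\label{vol}
For $\Q$-divisors $L$ and $E$ on $X$ we have
\[
h^0(X,mL+E)=\vol(L)\,\frac{m^n}{n!}+o(m^n).
\]
\end{lem}

\begin{proof}
By \cite[Theorem 3.5]{FKL}, the volume is a limit and depends continuously on the divisor. Take an effective ample divisor $H$ whose support contains that of $E$. For every rational $\epsilon>0$ we have $m(L-\epsilon H)\le mL+E\le m(L+\epsilon H)$ for $m\gg0$. The assertion follows.
\end{proof}

In particular, the volume is homogeneous of degree $n$.

\subsection{Globally $F$-regular pairs}
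Let $X$ be a variety over a perfect field $k$ of characteristic $p>0$, and write $q=p^e$. Fix a nonzero rational $n$-form $\omega$ and put $K_X=\dv\omega$. The Cartier operator $C$ gives a nonzero map
\[
T^e\colon k(X)\to k(X),\qquad T^e(x)=C^e(x\omega)/\omega .
\]
It is additive and satisfies $T^e(y^qx)=y\,T^e(x)$. Every nonzero map $\varphi$ with these two properties is of the form $T^e(g\,\cdot\,)$ for a unique $g\in k(X)^\times$. We call $\varphi$ a \emph{map of level $e$} and put
\[
D_\varphi=\dv g+(1-q)K_X .
\]
For integral divisors $E$ and $E'$, the map $\varphi$ sends $\cO_X(E)$ into $\cO_X(E')$ if and only if $D_\varphi\ge E-qE'$. If $\psi$ has level $e$, then
\begin{equation}\label{comp}
D_{\varphi\circ\psi}=D_\psi+p^eD_\varphi .
\end{equation}
If $D_\varphi\ge0$, then $\varphi(1)\in k$. We call $\varphi$ a \emph{splitting} if $D_\varphi\ge0$ and $\varphi(1)\ne0$. A composition of splittings is a splitting.

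\begin{defi}[{\cite[Definition 3.1]{SS}}]
A pair $(X,B)$ with $B\ge0$ is \emph{globally $F$-regular} if for every effective divisor $D$ there is a splitting $\varphi$, of some level $e\ge1$, with $D_\varphi\ge(p^e-1)B+D$.
\end{defi}

Such a pair is locally strongly $F$-regular. We need the following criterion.

\begin{thm}[{\cite[Theorem 3.9]{SS}}]\label{criterion}
Let $\Delta\ge0$ be a $\Q$-divisor and $H$ an effective ample Cartier divisor on $X$. Suppose that $(X,\Delta)$ is strongly $F$-regular on the affine open set $X\setminus H$, and that some splitting $\varphi$ of level $e$ satisfies $D_\varphi\ge(p^e-1)\Delta+H$. Then $(X,\Delta)$ is globally $F$-regular.
\end{thm}

\subsection{Splitting volumes}
Fix $B\ge0$. For a $\Q$-divisor $L$ put $L^\vee=-K_X-B-L$. If $f\in H^0(X,(q-1)L)$ and $g\in H^0(X,(q-1)L^\vee)$ are nonzero, then the divisor of $T^e(fg\,\cdot\,)$ is at least $(q-1)B$. We thus get a $k$-bilinear pairing
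\begin{equation}\label{pairing}
H^0(X,(q-1)L)\times H^0(X,(q-1)L^\vee)\to k,\qquad (f,g)\mapsto T^e(fg)^q .
\end{equation}

\begin{defi}\label{def-s}
Let $r_e(L)$ be the rank of \eqref{pairing}. We put
\[
s(L)=\limsup_{e\to\infty}\frac{n!\,r_e(L)}{p^{en}},\qquad
s(X,B)=2^n\,s\bigl(-\tfrac12(K_X+B)\bigr),
\]
and call $s(X,B)$ the \emph{splitting volume} of $(X,B)$.
\end{defi}

The ranks $r_e(L)$ do not depend on $\omega$ and are unchanged by extensions of perfect fields. Clearly $0\le s(X,B)\le\vol(-K_X-B)$. Ranks of this kind are the graded pieces of the splitting numbers that define the $F$-signature of a section ring; see \cite{Pa}.

\begin{lem}\label{linear}
The number $s(L)$ depends only on the $\Q$-linear equivalence class of $L$.
\end{lem}

\begin{proof}
Let $L_1=L+\frac1N\dv h$, and write $m=q-1=aN+b$ with $0\le b<N$. The substitution $(f,g)\mapsto(fh^a,gh^{-a})$ identifies the pairing for $L_1$ with the pairing given by the same formula on
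\[
H^0\bigl(X,mL+\tfrac bN\dv h\bigr)\times H^0\bigl(X,mL^\vee-\tfrac bN\dv h\bigr).
\]
Take $E\ge\pm\dv h$. This pairing and the one for $L$ agree on the product of the subspaces $H^0(X,mL-E)$ and $H^0(X,mL^\vee-E)$. By Lemma \ref{vol}, these subspaces have codimension $o(m^n)$ in both cases.
\end{proof}

The next statement is an analogue of the positivity of the $F$-signature \cite{AL}. Its proof is modeled on the local argument of \cite{PT}.

\begin{prop}\label{positive}
The pair $(X,B)$ is globally $F$-regular if and only if $s(X,B)>0$.
\end{prop}

\begin{proof}
Suppose that $s(L)>0$ for some $L$, and let $D\ge0$. The subspace $H^0(X,(q-1)L-D)$ has codimension $o(q^n)$. So for a suitable $e$ it contains an element $f$ with $T^e(fg)\neq0$ for some $g\in H^0(X,(q-1)L^\vee)$. Then $T^e(fg\,\cdot\,)$ is a splitting with divisor at least $(q-1)B+D$.

Conversely, let $(X,B)$ be globally $F$-regular. Take an effective very ample Cartier divisor $A$ and a splitting $\alpha$ of level $e_0$ with $D_\alpha\ge(q_0-1)B+A$, where $q_0=p^{e_0}$. Define $L$ by
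\[
D_\alpha=(q_0-1)(B+2L).
\]
Then $L\sim_\Q-\frac12(K_X+B)$ and $2(q_0-1)L\ge A$. By Lemma \ref{linear}, it suffices to prove $s(L)>0$.

\smallskip\noindent
\emph{Step 1. There is an integer $c>0$ such that, for every $e$ and every nonzero $f\in H^0(X,qA)$, some map $\theta$ of level $e$ satisfies $\theta(f)\ne0$ and $D_\theta\ge(q-1)B+qA-qcA$.}

Choose a separating transcendence basis $t_1,\dots,t_n\in H^0(X,A)$ of $k(X)$. Choose $c_0>0$ and a nonzero $g_0\in H^0(X,c_0A-K_X-B)$. The monomials $t^a$ with $0\le a_i<q$ form a basis of $k(X)$ over $k(X)^q$. Hence one of the maps $\theta=T^e(t^ag_0^{q-1}\,\cdot\,)$ does not kill $f$. Its divisor is at least $(q-1)B-q(n+c_0)A$, so $c=n+c_0+1$ works. Note that $\theta(f)\in H^0(X,cA)$.

\smallskip\noindent
\emph{Step 2. There is $e_1\ge1$ such that, for every nonzero $f'\in H^0(X,cA)$, some map $\beta$ of level $e_1$ satisfies $\beta(f')\neq0$ and $D_\beta\ge(p^{e_1}-1)B+cA$.}

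Let $I_e\subseteq H^0(X,cA)$ be the common kernel of all maps $\beta$ of level $e$ with $D_\beta\ge(p^e-1)B+cA$. These maps take values in $k$ on $H^0(X,cA)$. Replacing $\beta$ by $\alpha\circ\beta$, we see that $I_{e+e_0}\subseteq I_e$.

Given $f'\ne0$, there is a splitting $\varphi$ of some level $e$ with $D_\varphi\ge(p^e-1)B+\dv f'+cA$. After iterating $\varphi$ we may assume that $e_0$ divides $e$. The map $\varphi(f'^{-1}\,\cdot\,)$ shows that $f'\notin I_e$. Thus the decreasing chain $(I_{ae_0})_a$ of finite-dimensional spaces has zero intersection, and one of its members is zero.

\smallskip\noindent
\emph{Step 3.} Put $q_1=p^{e_1}$ and $m=qq_1q_0-1$. As $m\ge2q(q_0-1)$, we have $H^0(X,qA)\subseteq H^0(X,mL)$. Given a nonzero $f\in H^0(X,qA)$, choose $\theta$ by Step 1, and choose $\beta$ by Step 2 for $f'=\theta(f)$. The map $\Phi=\alpha\circ\beta\circ\theta$ satisfies $\Phi(f)\ne0$. By \eqref{comp},
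\[
D_\Phi=D_\theta+qD_\beta+qq_1D_\alpha\ \ge\ mB+2qq_1(q_0-1)L\ \ge\ m(B+L).
\]
This says that $\Phi=T^{e+e_1+e_0}(g\,\cdot\,)$ with $g\in H^0(X,mL^\vee)$. Hence $r_{e+e_1+e_0}(L)\ge h^0(X,qA)$ for every $e$, and $s(L)\ge A^n/(q_0q_1)^n>0$.
\end{proof}

\subsection{Models over a discrete valuation ring}\label{models}
Let $V$, $\cX$ and $B$ be as in the introduction. Let $k$ be the residue field of $V$ and $\varpi$ a uniformizer. The scheme $\cX$ is normal, and it is smooth over $V$ at all points of codimension at most one in $X_0$.

A $\Q$-divisor $L$ on $\cX$ is \emph{horizontal} if $X_0$ is not one of its components. Restricting $L$ to $X_0$ on the smooth locus and taking the closure defines a $\Q$-divisor $L_0$. This operation is linear and preserves effectivity. We define $K_{\cX}$ by a rational relative $n$-form that is a generator at the generic point of $X_0$. Then $K_{\cX}$ is horizontal and restricts to $K_{X_0}$.

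For horizontal $L$, let $W(L)$ be the image of the restriction map $H^0(\cX,L)\to H^0(X_0,L_0)$. The source is a free $V$-module of finite rank, and the kernel is $\varpi H^0(\cX,L)$. Hence
\begin{equation}\label{dimW}
\dim_k W(L)=h^0(X_\eta,L_\eta).
\end{equation}
It follows that $\delta(L):=\vol(L_0)-\vol(L_\eta)$ is nonnegative. By Lemma \ref{vol}, for a fixed effective horizontal divisor $H$,
\begin{equation}\label{codim}
\dim_k\frac{H^0(X_0,mL_0)}{W(mL-H)}=\delta(L)\,\frac{m^n}{n!}+o(m^n).
\end{equation}

We use two theorems on such models.

\begin{thm}[{\cite[Sections 6 and 7]{MS}; see also \cite{ST}}]\label{deform}
Let $\Gamma\ge0$ be a horizontal $\Q$-divisor such that $r(K_{\cX}+\Gamma)$ is Cartier for some integer $r$ prime to $p$. If $(X_0,\Gamma_0)$ is strongly $F$-regular, then $(X_\eta,\Gamma_\eta)$ is klt.
\end{thm}

Let $N$ be a Cartier divisor on $X_0$, and let $\Delta\ge0$ be such that $K_{X_0}+\Delta$ is $\Q$-Cartier. The subspace $\mathbf B^0(X_0,\Delta;N)$ of $H^0(X_0,N)$ is the intersection of the images of the trace maps
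\[
H^0\bigl(Y,K_Y+\lceil\nu^*(N-K_{X_0}-\Delta)\rceil\bigr)\to H^0(X_0,N),
\]
where $\nu\colon Y\to X_0$ runs over the finite surjections from normal integral schemes.

\begin{thm}[{\cite[Section 6 and Theorem 7.2]{BMP}}]\label{lift}
\leavevmode
\begin{enumerate}[$(1)$]
\item If $(X_0,\Delta)$ is globally $F$-regular, then $1\in\mathbf B^0(X_0,\Delta;0)$.
\item Suppose that $V$ is complete. Let $\Gamma\ge0$ be a horizontal $\Q$-divisor and $M$ a horizontal Cartier divisor such that $M-K_{\cX}-\Gamma$ is $\Q$-Cartier and ample. Then $\mathbf B^0(X_0,\Gamma_0;M_0)\subseteq W(M)$.
\end{enumerate}
\end{thm}

Part (2) is the cited lifting theorem for the boundary $X_0+\Gamma$; note that $X_0\sim0$.

\section{Proofs of Theorems \ref{main} and \ref{pluri}}

We keep the notation of \S\ref{models}. For horizontal $L$ we put $L^\vee=-K_{\cX}-B-L$, and $s(L_0)$ is computed on the pair $(X_0,B_0)$. Both theorems are consequences of the following one.

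\begin{thm}\label{general}
Let $L$ be a horizontal $\Q$-divisor on $\cX$.
\begin{enumerate}[$(1)$]
\item If $\delta(L)+\delta(L^\vee)<s(L_0)$, then $(X_\eta,B_\eta)$ is of Fano type.
\item If $M$ is a horizontal Cartier divisor with $\delta(L+M)+\delta(L^\vee)<s(L_0)$, then $H^0(\cX,M)\to H^0(X_0,M_0)$ is surjective.
\end{enumerate}
\end{thm}

\subsection{Extension of splittings}
In this subsection we fix a horizontal $\Q$-divisor $L$ and a horizontal Cartier divisor $M$ such that
\begin{equation}\label{hyp}
\delta(L+M)+\delta(L^\vee)<s(L_0).
\end{equation}
We also fix a nonzero $u\in H^0(X_0,M_0)$ and put $Z=\dv u+M_0$. For Theorem \ref{main} only the case $M=0$, $u=1$, $Z=0$ is needed.

\begin{lem}\label{key}
Let $H$ be an effective horizontal Cartier divisor on $\cX$. Then there are $q=p^e>1$, a splitting $\varphi$ of $X_0$ of level $e$, and an integral horizontal divisor $D\sim(q-1)(M-K_{\cX})$ such that
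\[
D\ge(q-1)B+H,\qquad D_\varphi\ge H_0,\qquad D_0=D_\varphi+(q-1)Z .
\]
\end{lem}

\begin{proof}
Put $m=q-1$ and consider the subspaces
\begin{align*}
P&=\{f\in H^0(X_0,mL_0-H_0)\mid fu^m\in W(m(L+M)-H)\},\\
P'&=W(mL^\vee)
\end{align*}
of $H^0(X_0,mL_0)$ and $H^0(X_0,mL_0^\vee)$. Multiplication by $u^m$ maps $H^0(X_0,mL_0)$ linearly into $H^0(X_0,m(L+M)_0)$. So by \eqref{codim} and Lemma \ref{vol}, the codimensions of $P$ and $P'$ add up to at most
\[
\bigl(\delta(L+M)+\delta(L^\vee)\bigr)\frac{m^n}{n!}+o(m^n).
\]
By \eqref{hyp}, this is less than $r_e(L_0)$ for infinitely many $e$. Restricting a bilinear pairing to a pair of subspaces lowers its rank by at most the sum of their codimensions. For such an $e$ we therefore find $f\in P$ and $g\in P'$ with $T^e(fg)\ne0$.

The map $\varphi=T^e(fg\,\cdot\,)$ is a splitting with $D_\varphi\ge mB_0+H_0$. Choose $\tilde f\in H^0(\cX,m(L+M)-H)$ restricting to $fu^m$, and $\tilde g\in H^0(\cX,mL^\vee)$ restricting to $g$. Put
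\[
D=\dv(\tilde f\tilde g)+m(M-K_{\cX}).
\]
It is horizontal because $fgu^m\neq0$. Since $L+L^\vee=-K_{\cX}-B$, we have $D\ge mB+H$. Finally,
\[
D_0=\dv(fg)-mK_{X_0}+m(\dv u+M_0)=D_\varphi+mZ. \qedhere
\]
\end{proof}

We now combine two such splittings, following the proof of \cite[Theorem 4.3]{SS}.

\begin{prop}\label{boundary}
There are a horizontal $\Q$-divisor $\Gamma\ge B$, an ample Cartier divisor $H$ on $\cX$, and a power $Q>1$ of $p$ with the following properties.
\begin{enumerate}[$(1)$]
\item $(Q-1)\Gamma$ is integral and $(Q-1)(M-K_{\cX}-\Gamma)\sim H$.
\item $\Gamma_0=\Delta+Z$, where $\Delta\ge0$ and $(X_0,\Delta)$ is globally $F$-regular.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{key} to the zero divisor, and call the result $(q_1,\varphi_1,D^{(1)})$. For $N\gg0$, take a nonzero section of $\cO_{X_0}(N)$ vanishing on the singular locus of $X_0$ and on the support of $D_{\varphi_1}$. It extends to $\cX$ by Serre vanishing. Let $H$ be the divisor of an extension. Apply Lemma \ref{key} to $H$, and call the result $(q_2,\varphi_2,D^{(2)})$.

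For an integer $a\ge1$ put
\[
Q=q_1^aq_2,\qquad b=q_2\,\frac{q_1^a-1}{q_1-1},\qquad
\varphi=\varphi_1^{\,a}\circ\varphi_2,\qquad D=D^{(2)}+bD^{(1)} .
\]
Then $(q_2-1)+b(q_1-1)=Q-1$. By \eqref{comp}, the splitting $\varphi$ has divisor $D_\varphi=D_{\varphi_2}+bD_{\varphi_1}\ge H_0$. Consequently
\[
D\sim(Q-1)(M-K_{\cX}),\quad D\ge(Q-1)B+H,\quad D_0=D_\varphi+(Q-1)Z .
\]
Define
\[
\Gamma=\frac{D-H}{Q-1}\ge B,\qquad \Delta=\frac{D_\varphi-H_0}{Q-1}\ge0 .
\]
Then (1) holds and $\Gamma_0=\Delta+Z$.

The open set $U=X_0\setminus H_0$ is smooth, and $\Delta|_U=\frac1{Q-1}D_{\varphi_2}|_U$. Neither $U$ nor $\varphi_2$ depends on $a$. For $a\gg0$, the multiplicity of $\Delta$ is therefore less than one at every point of $U$, so $(U,\Delta|_U)$ is strongly $F$-regular. As $D_\varphi=(Q-1)\Delta+H_0$, Theorem \ref{criterion} shows that $(X_0,\Delta)$ is globally $F$-regular.
\end{proof}

\subsection{Conclusion of the proofs}

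\begin{proof}[Proof of Theorem \ref{general}]
(1) Apply Proposition \ref{boundary} with $M=0$ and $u=1$. Then $-(Q-1)(K_{\cX}+\Gamma)$ is an ample Cartier divisor, and $(X_0,\Gamma_0)$ is strongly $F$-regular. By Theorem \ref{deform}, the pair $(X_\eta,\Gamma_\eta)$ is klt. Since $\Gamma_\eta\ge B_\eta$, the pair $(X_\eta,B_\eta)$ is of Fano type.

(2) By flat base change we may assume that $V$ is complete. Let $u\in H^0(X_0,M_0)$ be nonzero, and take $\Gamma$ and $\Delta$ as in Proposition \ref{boundary}. Then
\[
M_0-K_{X_0}-\Gamma_0=-K_{X_0}-\Delta-\dv u .
\]
As trace maps are $k(X_0)$-linear, this gives
\[
\mathbf B^0(X_0,\Gamma_0;M_0)=u\cdot\mathbf B^0(X_0,\Delta;0).
\]
This space contains $u$ by Theorem \ref{lift} (1). It is contained in $W(M)$ by Theorem \ref{lift} (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{pluri}]
Take $L=L^\vee=-\frac12(K_{\cX}+B)$. Then $s(L_0)=2^{-n}s(X_0,B_0)$ and $\delta(L)=2^{-n}\delta$. For $M=-m(K_{\cX}+B)$ we have $\delta(L+M)=2^{-n}(2m+1)^n\delta$. So the two inequalities in the introduction are the hypotheses of Theorem \ref{general}. Its conclusions and \eqref{dimW} give the first assertion of each theorem. The assertions for $\delta=0$ follow from Proposition \ref{positive}. The optimality of $\frac12$ is Proposition \ref{sharp} below.
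\end{proof}

The first corollary imposes a numerical condition on the closed fiber alone.

\begin{cor}
Suppose that $r(K_{\cX}+B)$ is Cartier for some $r\ge1$, and that
\[
\liminf_{m\to\infty,\ r\mid m}\ \frac{n!\,h^1\bigl(X_0,\cO_{X_0}(-m(K_{X_0}+B_0))\bigr)}{m^n}<\frac12\,s(X_0,B_0).
\]
Then $(X_\eta,B_\eta)$ is of Fano type.
\end{cor}

\begin{proof}
For a horizontal Cartier divisor $M$, the quotient $H^0(X_0,M_0)/W(M)$ is the kernel of $\varpi$ on the finite $V$-module $H^1(\cX,\cO_{\cX}(M))$. Its dimension is at most that of the cokernel of $\varpi$, which embeds in $H^1(X_0,\cO_{X_0}(M_0))$. Hence $\delta$ is at most the left-hand side above, and Theorem \ref{main} applies.
\end{proof}

In \cite[Section 2.4]{GOST} it is shown that, on a Mori dream space of globally $F$-regular type, suitable multi-section rings commute with almost all reductions. The second corollary is a version at a given prime, without finite generation.

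\begin{cor}
Let $\Lambda$ be a group of horizontal Cartier divisors on $\cX$. Suppose that $(X_0,B_0)$ is globally $F$-regular, and that $\delta(L)=0$ for every $L$ in the $\Q$-span of $\Lambda$ and $K_{\cX}+B$. Then
\[
\Bigl(\bigoplus_{M\in\Lambda}H^0(\cX,M)\Bigr)\otimes_Vk\ \cong\ \bigoplus_{M\in\Lambda}H^0(X_0,M_0).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{general} (2) with $L=-\frac12(K_{\cX}+B)$, using Proposition \ref{positive}.
\end{proof}

\section{Characterization of varieties of Fano type}

In this section $X$ is a variety over an algebraically closed field of characteristic zero, and $B\ge0$ is a $\Q$-divisor on it. Choose a model $(X_R,B_R)$ over a finitely generated subring $R$ of the ground field. We take $X_R$ flat and projective over $R$, with geometrically normal and geometrically integral fibers. We also take the components of all divisors under consideration to be flat over $R$. The ring $R$ may be enlarged to accommodate finitely many further data.

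For a closed point $\mu\in\Spec R$, the fiber $(X_\mu,B_\mu)$ is a \emph{reduction} of $(X,B)$. Put
\[
\delta_\mu=\vol(-K_{X_\mu}-B_\mu)-\vol(-K_X-B).
\]
There is a discrete valuation ring $V\supseteq R$ with algebraically closed residue field that dominates $R_\mu$. Base change to $V$ gives a model as in \S\ref{models}. Volumes and splitting volumes are unchanged by the field extensions involved, and so is the property of being of Fano type in characteristic zero. Hence $\delta_\mu\ge0$, and Theorems \ref{main} and \ref{general} apply at \emph{every} closed point $\mu$.

We need two facts on the variation of volumes.

\begin{lem}\label{mds}
Let $X$ be a Mori dream space, not necessarily $\Q$-factorial, and $L$ a $\Q$-divisor on $X$. Then $\vol(L_\mu)=\vol(L)$ for all closed points $\mu$ of a dense open subset of $\Spec R$.
\end{lem}

\begin{proof}
After a small modification we may assume that $X$ is $\Q$-factorial \cite[Proposition 5.2]{GOST}. By \cite[Proposition 1.11]{HK}, an $L$-MMP $X\dashrightarrow Y$ exists and terminates. On a common resolution, the pullback of $L$ is the pullback of its transform $L_Y$ plus an effective divisor exceptional over $Y$. Moreover, either $L_Y$ is semi-ample, or $-L_Y$ is relatively ample for a fibration of $Y$ with positive-dimensional fibers. All of this persists for general $\mu$. Both volumes equal $L_Y^n$ in the first case and $0$ in the second.
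\end{proof}

\begin{lem}\label{usc}
Let $L$ be a $\Q$-divisor on an arbitrary $X$, and let $\epsilon>0$. Then $\vol(L_\mu)<\vol(L)+\epsilon$ for all closed points $\mu$ of a dense open subset of $\Spec R$.
\end{lem}

\begin{proof}
We may assume that $L$ is integral. Take a Cartier divisor $E\ge L$ and a resolution $\pi\colon Y\to X$, and put $M=\pi^*E-\pi_*^{-1}(E-L)$. Then $H^0(Y,lM)=H^0(X,lL)$ for all $l\ge0$. The same holds on $Y_\mu$ for general $\mu$. So it suffices to treat $M$.

Choose a very ample divisor $A$ on $Y$ such that $G=K_Y+(n+1)A$ has a nonzero section. Fix $m$ with $\vol(M+\frac1mG)<\vol(M)+\epsilon$. Let $\mathfrak b$ be the base ideal of $|mM+G|$. If $\mathfrak b\ne0$, let $N$ be the free part of this linear system on a log resolution of $\mathfrak b$. We shrink $\Spec R$ so that all these data, including the complete linear system, commute with reduction.

Suppose that $M_\mu$ is big, since otherwise there is nothing to prove. We work over the algebraic closure of the residue field. Let $\tau=\tau(m\|M_\mu\|)$ be the asymptotic test ideal. By \cite[Theorem 4.1]{Mu}, the sheaf $\tau\otimes\cO(mM_\mu+G_\mu)$ is globally generated. Hence $0\ne\tau\subseteq\mathfrak b_\mu$. By subadditivity \cite[Section 3]{Mu}, the base ideal of $|lmM_\mu|$ is contained in $\tau^l$, and so in $\mathfrak b_\mu^l$. Therefore
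\[
h^0(Y_\mu,lmM_\mu)\le h^0\bigl(Y_\mu,\cO(l(mM_\mu+G_\mu))\otimes\mathfrak b_\mu^l\bigr)\le h^0(lN_\mu)
\]
for all $l\ge1$. We conclude that $m^n\vol(M_\mu)\le N_\mu^n=N^n\le\vol(mM+G)$.
\end{proof}

\begin{thm}\label{char}
The following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $(X,B)$ is of Fano type.
\item For all closed points $\mu$ of a dense open set, $(X_\mu,B_\mu)$ is globally $F$-regular and $\delta_\mu=0$.
\item There is a dense set $S$ of closed points such that $(X_\mu,B_\mu)$ is globally $F$-regular for all $\mu\in S$ and the set $\{\vol(-K_{X_\mu}-B_\mu)\mid\mu\in S\}$ satisfies the descending chain condition.
\item For one closed point $\mu$, the pair $(X_\mu,B_\mu)$ is globally $F$-regular and $\delta_\mu=0$.
\item For one closed point $\mu$, we have $2\delta_\mu<s(X_\mu,B_\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Then $X$ is a Mori dream space by \cite[Corollaries 1.3.2 and 1.4.3]{BCHM}, so (2) follows from \cite[Theorem 5.1]{SS} and Lemma \ref{mds}. Clearly (2) implies (3).

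Assume (3). Then the numbers $\delta_\mu$ with $\mu\in S$ have a minimum. Since $S$ is dense, this minimum is zero by Lemma \ref{usc}. This gives (4).

Finally, (4) implies (5) by Proposition \ref{positive}, and (5) implies (1) by Theorem \ref{main}.
\end{proof}

By Lemma \ref{mds}, the implication (4)$\Rightarrow$(1) contains \cite[Theorem 1.2 and Corollary 5.4]{GOST}. The implication (3)$\Rightarrow$(1) contains the case of constant volumes treated in \cite{Kim}. In terms of Cox rings we get the following.

\begin{cor}
Suppose that for one closed point $\mu$ we have $\vol(-K_{X_\mu})=\vol(-K_X)$, and that a Cox ring of $X_\mu$, Noetherian or not, is quasi-$F$-regular in the sense of \cite[Definition 4.2]{GOST}. Then $X$ is of Fano type, and its Cox rings are finitely generated and log terminal.
\end{cor}

\begin{proof}
The variety $X_\mu$ is globally $F$-regular by \cite[Proposition 4.6]{GOST}. Now apply Theorem \ref{char} and then \cite[Corollary 5.3]{GOST}.
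\end{proof}

\begin{cor}\label{dichotomy}
If $(X,B)$ is not of Fano type, then
\[
s(X_\mu,B_\mu)\le2\delta_\mu
\]
for every closed point $\mu$. For each $\epsilon>0$, the right-hand side is less than $\epsilon$ on a dense open set.
\end{cor}

\begin{proof}
Combine Theorem \ref{char} and Lemma \ref{usc}.
\end{proof}

\begin{rem}\label{rem-alpha}
Theorem \ref{general} also gives the global criterion of \cite{AA}, in its formulation by Frobenius $\alpha$-invariants. Let $B=0$, let $A$ be an effective ample Cartier divisor, and let $t>0$ be rational. Suppose that, for a dense set of $\mu$, the pair $(X_\mu,G)$ is globally $F$-regular for every effective $G\sim_\Q2tA_\mu$.

Take such a $\mu$, a large $q=p^e$, and a nonzero $f\in H^0(X_\mu,(q-1)tA_\mu)$. Put $D=\dv f+\lceil(q-1)t\rceil A_\mu$. Then $(X_\mu,\frac1qD)$ is globally $F$-regular. So $\cO\to F^{e+e'}_*\cO(p^{e'}D)$ splits for some $e'\ge0$, and hence so does $\cO\to F^e_*\cO(D)$. Thus $f$ is not in the left kernel of \eqref{pairing}. It follows that $s(tA_\mu)=t^nA^n$.

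The volume of $tA$ does not jump. By Lemma \ref{usc}, that of $-K_X-tA$ jumps by less than $t^nA^n$ for general $\mu$. Theorem \ref{general} (1) with $L=tA$ shows that $X$ is of Fano type.
\end{rem}

\section{Optimality of the constant}

\begin{prop}\label{sharp}
Let $h$ and $c$ be rational numbers with $0<h\le\frac14$ and $0\le c\le h$. Over any $V$ there is a pair $(\cX,B)$, with $\cX$ smooth of relative dimension two, such that
\[
s(X_0,B_0)=\vol(-K_{X_0}-B_0)=h,\qquad \delta=\Bigl(\frac12+2c-h\Bigr)h .
\]
If $c=h$, then $(X_\eta,B_\eta)$ is not of Fano type, although $\delta=(\frac12+h)\,s(X_0,B_0)$.
\end{prop}

\begin{proof}
Let $z,y$ be the coordinates of $\mathbb P^1_V\times\mathbb P^1_V$. Blow up the section $(z,y)=(0,0)$, and then the strict transform of the section $(z,y)=(\varpi,0)$. The result $\cX$ is smooth over $V$.

Let $E$ be the strict transform of the first exceptional divisor, and let $E'$ be the second one. Let $F$, $F'$, $S$ and $S'$ be the strict transforms of $z=0$, $z=\infty$, $y=0$ and $y=\infty$. The form $\frac{dz}{z}\wedge\frac{dy}{y}$ gives $K_{\cX}=-(F+F'+S+S'+E)$. Put
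\[
B=\Bigl(1-\frac h2\Bigr)(F+F')+\frac34(S+S')+cE',
\]
so that
\[
-K_{\cX}-B=\frac h2(F+F')+\frac14(S+S')+E-cE'.
\]

\smallskip\noindent
\emph{The closed fiber.} On the closed fiber, the second center is the point where the first exceptional curve meets the strict transform of $y=0$. So $X_0$ is the toric surface with rays
\[
(1,0),\ (1,1),\ (1,2),\ (0,1),\ (-1,0),\ (0,-1).
\]
The divisor $E'_0$ is the curve of $(1,2)$, and $E_0$ is the sum of the curves of $(1,1)$ and $(1,2)$. The polygon of $-K_{X_0}-B_0$ is therefore given by
\[
|a|\le\tfrac h2,\qquad |b|\le\tfrac14,\qquad a+b\ge-1,\qquad a+2b\ge c-1 .
\]
The last two inequalities follow from the first two. Hence the polygon is a rectangle $\Pi=-\Pi$ of area $h/2$, and $\vol(-K_{X_0}-B_0)=h$.

The map $T^e$ sends $z^iy^j$ to $z^{i/q}y^{j/q}$ if $q$ divides both $i$ and $j$, and to $0$ otherwise. So two monomials with exponents in $\frac{q-1}2\Pi$ pair nontrivially exactly when their exponents are opposite. The pairing is thus perfect, and $s(X_0,B_0)=h$.

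\smallskip\noindent
\emph{The generic fiber.} Let $m$ be sufficiently divisible. A section of $-m(K_{X_\eta}+B_\eta)$ is a sum $\sum_{|j|\le m/4}f_j(z)y^j$ of the following kind. Each $f_j$ is a Laurent polynomial with exponents in $[-mh/2,mh/2]$, and it vanishes to order at least $mc-j$ at $z=\varpi$. The condition along $E$ is then automatic. Writing $x_+=\max(x,0)$, the space of such $f_j$ has dimension
\[
\bigl(mh+1-(mc-j)_+\bigr)_+ .
\]
Hence
\[
\vol(-K_{X_\eta}-B_\eta)=2\int_{-1/4}^{1/4}\bigl(h-(c-b)_+\bigr)_+\,db=\frac h2-2ch+h^2 ,
\]
which gives the stated value of $\delta$.

If $c=h$, then $f_j=0$ for all $j<0$. So every effective $G\sim_\Q-K_{X_\eta}-B_\eta$ satisfies $G\ge\frac14S_\eta$, and $B_\eta+G\ge S_\eta$. If $(X_\eta,B_\eta)$ were of Fano type, then $(X_\eta,B_\eta+G)$ would be klt for some such $G$. This is impossible.
\end{proof}

\begin{rem}
Taking $c=h$ and letting $h$ tend to $0$ proves the last assertion of Theorem \ref{main}. It also shows that one globally $F$-regular reduction does not suffice without a hypothesis such as the one on volumes. For $c<h/2$, on the other hand, Theorem \ref{main} applies. When $h$ is small, it does so even though almost half of the anticanonical sections of the closed fiber fail to extend.
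\end{rem}

\end{document}
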